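# Thermal plateau in the classical OTOC of power-law models: Exact results beyond the harmonic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical out-of-time-order commutator (OTOC) of the one-dimensional Riesz gas, with pair potential $|x|^{-k}$ and $k>1$, under its full nonlinear dynamics at temperature $T$. Existing analytical results rely on linearizing about the ground state and do not say when this fails. We prove that the OTOC differs from its harmonic value by $O(Tt)$, summed over all particles, for times up to $T^{-1+\delta}$ and for particle numbers as large as any power of $1/T$. We also find this difference exactly to leading order. It is a plateau $TF_k(x/t)$ that fills the sound cone, so the error bound is sharp. For the Calogero-Moser model ($k=2$) the plateau is a parabola. It is bounded at the front for $k<5/2$ and diverges there for $k\ge 5/2$. For $k\ge2$ the results hold for the full Gibbs average. For $1<k<2$ a set of initial conditions of exponentially small probability is excluded.

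*Introduction:* The classical OTOC measures how a small change in the initial data of one particle affects the others. It has become a standard probe of many-body chaos [2]. At low temperature one expects the change to be carried first by free phonons, with nonlinear effects appearing later. How much later, and in what form, are basic questions about the onset of chaos.

The Riesz gas is a natural setting for these questions, since it contains integrable and non-integrable members. Bhanu Kiran, Huse and Kulkarni [1] computed its OTOC in the harmonic approximation and analysed the front for all $k>1$. Their expression contains no temperature. They left open where the approximation stops being valid and what lies beyond it.

Later work on the Riesz gas has treated linearized overdamped dynamics [3] and compared Newtonian simulations with hydrodynamics [4]. For classical magnets, the crossover from harmonic spreading to chaos has been studied by simulation and approximate theory [5]. Rigorous results for anharmonic lattices bound the speed at which perturbations travel [6]. They also show that certain actions are conserved for times of nearly $1/T$ [7], and justify a kinetic description of two-point functions [8]. These results do not determine the OTOC, which is a second moment of the tangent flow and is sensitive to rare unstable trajectories. To our knowledge, no controlled nonlinear result for the OTOC of the Riesz gas is available.

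Our results are the following. (i) The harmonic OTOC is valid for $t\le T^{-1+\delta}$, with error $O(Tt)$. A direct Gronwall estimate stops near $t\sim T^{-1/2}$. (ii) The leading thermal correction is obtained exactly, in space and time, for every $k>1$. (iii) It takes a closed form at $k=2$. (iv) Its behaviour at the front changes at $k=5/2$. Complete proofs are in the Supplementary Material.

*Model and definitions:* We take $N$ ordered particles on a ring, $x_{j+N}=x_j+N$, with
$$H=\sum_{j=1}^N\Big[\frac{p_j^2}{2}+\sum_{n\ge1}\frac1{(x_{j+n}-x_j)^{k}}\Big],\qquad k>1. \tag{1}$$
This is the homogeneous setting of the analytical results in Ref. [1]. The mass, the coupling $J$ and the spacing $a$ are set to one, so $T$ stands for $k_BTa^k/J$. Brackets $\langle\cdot\rangle$ denote the Gibbs average over gaps and momenta. Labels are taken in $(-N/2,N/2]$. The letters $b$ and $C$ denote positive constants, independent of $T,N,t$, that may change from line to line.

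*Dispersion relation:* The phonon frequency and the sound speed are [1]
$$\omega(q)^2=k(k+1)\sum_{n\ge1}\frac{|e^{inq}-1|^2}{n^{k+2}},\qquad c^2=k(k+1)\zeta(k). \tag{2}$$
In Sec. I we show that
$$|\omega(p)\pm\omega(q)\pm\omega(p+q)|\ge b\,\omega(p)\omega(q)\omega(p+q),\qquad c-|\omega'(q)|\ge b\,\omega(q)^2. \tag{3}$$
Three phonons can therefore resonate only when one of them has a very long wavelength.

*OTOC:* The response and the OTOC are
$$R(j,t)=\frac{\partial x_j(t)}{\partial x_0(0)},\qquad D(j,t)=\langle R(j,t)^2\rangle .$$
Their harmonic values are
$$R_0(j,t)=\frac1N\sum_{q\in2\pi\mathbb Z_N/N}e^{iqj}\cos\omega(q)t,\qquad D_0=R_0^2 .$$
As $N\to\infty$, $D_0$ becomes the integral formula of Ref. [1]. For $|w|<c$ define
$$G_w(v)=\frac{\mathbf 1_{\{w<v<c\}}}{c-w}-\frac{\mathbf 1_{\{-c<v<w\}}}{c+w},$$
and set
$$F_k(v)=\Big(\frac{k+2}{4c}\Big)^2\int_0^{2\pi}\frac{dq}{2\pi}\,\omega(q)^2\,G_{\omega'(q)}(v)^2 . \tag{4}$$
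This function is even and vanishes for $|v|>c$. Its integral is
$$\bar F_k=\frac{(k+2)^2}{8c}\int_0^{2\pi}\frac{dq}{2\pi}\frac{\omega^2}{c^2-\omega'^2},$$
which is finite by Eq. (3). Let $\mathcal G$ be the event that all gaps stay in $[\frac12,\frac32]$ up to time $t$.

**Theorem.** *Fix $k>1$, $0<\delta<1$ and $A>0$. Let $T$ be sufficiently small, $2\le N\le T^{-A}$ and $1\le t\le T^{-1+\delta}$. Then $\mathcal G$ has probability at least $1-e^{-b/T}$. If $k\ge2$, the following statements hold for the full Gibbs average. If $1<k<2$, they hold for the average restricted to $\mathcal G$.*

*(a) Uniformly in $N$ and $t$,*
$$\sum_j|D(j,t)-D_0(j,t)|+\sum_j\big\langle (R(j,t)-R_0(j,t))^2\big\rangle\le C\,Tt . \tag{5}$$

*(b) Let $T\to0$, $t\to\infty$ and $t/N\to0$ within this range. For every continuous $\psi$ of compact support, and for $\psi=1$,*
$$\frac1{Tt}\sum_j\psi(j/t)\,[D(j,t)-D_0(j,t)]\longrightarrow\int\psi(v)F_k(v)\,dv . \tag{6}$$

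After coarse graining, therefore, $D=D_0+TF_k(j/t)$. The harmonic part has total weight tending to $1/2$, while the plateau has weight $\bar F_kTt$. Thus $Tt$ is the parameter that controls the harmonic approximation.

Equation (4) has a simple interpretation, which the proof does not use. Moving one particle changes the energy of each thermal phonon by a random amount $\delta E$, with variance $T\omega^2/N$. The phonon carries this energy away at velocity $w=\omega'(q)$ and exerts an extra pressure $(k+2)\delta E/2$. The wave equation with this moving source gives the displacement $\frac{k+2}{4c}\,\delta E\,G_w(j/t)$. Adding the variances gives Eq. (4). A related picture, in which quasiparticles shift one another's trajectories, underlies operator spreading in integrable systems [9].

*$k=2$ (Integrable Calogero-Moser model):* Here $c=\pi$ and $\omega=q(2\pi-q)/2$ [1]. With $w=\pi-q$ we have $\omega=(c-w)(c+w)/2$, so the integrand in Eq. (4) is piecewise polynomial. Integration gives
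$$F_2(v)=\frac1{12}\Big(1+\frac{3v^2}{\pi^2}\Big)\quad(|v|<\pi),\qquad \sum_j(D-D_0)=\frac{\pi}{3}\,Tt\,[1+o(1)]. \tag{7}$$
Ref. [1] anticipated power-law growth at the integrable point. Equation (7) establishes linear growth, with its coefficient, in the time window of the theorem.

*Non-integrable case, $k\ne2$:* As $v\uparrow c$, the only part of Eq. (4) that can diverge is the integral of $\omega^2/(c-\omega')^2$ over small $q>0$ with $\omega'(q)<v$. Differentiating the small-$q$ series of $\omega$ [1] shows that $c-\omega'$ is of order $q^{k-1}$ for $k<3$, $q^2\ln(1/q)$ for $k=3$, and $q^2$ for $k>3$. Hence, up to constant factors,
$$F_k(v)\asymp\begin{cases}1,&1<k<5/2,\\ |\ln(c-v)|,&k=5/2,\\ (c-v)^{-(2k-5)/(k-1)},&5/2<k<3,\\ (c-v)^{-1/2}|\ln(c-v)|^{-3/2},&k=3,\\ (c-v)^{-1/2},&k>3.\end{cases}$$
The harmonic front changes character at $k=3$. The thermal correction has an additional threshold at $k=5/2$.

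*Conclusions:* We have controlled the OTOC of the nonlinear Riesz gas almost up to the time $1/T$ and found its leading thermal correction. Throughout this window the tangent flow produces no exponential growth of the OTOC.

Several problems remain. The theorem does not reach $t\sim1/T$ itself, nor the limit $N\to\infty$ at fixed $T$, and it does not include a trap. Equation (6) describes the coarse-grained profile and does not resolve interference fringes. For $1<k<2$ we have not bounded the contribution of the rare trajectories outside $\mathcal G$.

---

# Supplementary Material

Section I proves Eq. (3). Section II removes large fluctuations of the gaps. Section III constructs a polynomial approximation to the nonlinear flow, and Sec. IV shows that its gradient approximates the true tangent flow. Section V evaluates the OTOC.

Three ingredients are adapted from earlier work. The first is the expansion in Appell (Wick) polynomials of a non-Gaussian measure [10], which we estimate by iterated Poincaré inequalities as in Ref. [11]. The second is the splitting of a generator into parts that raise and lower the degree [12]. The third is the idea of Black, Drogin and Hernández [13] that a square-root bound on the first Dyson term propagates to higher terms when time intervals are halved. That idea has also been applied to the Benjamin-Ono equation [14].

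## I. Three-phonon frequencies

Write $|q|$ for the distance from $q$ to $2\pi\mathbb Z$. Equation (2) gives
$$\sqrt{k(k+1)}\,|e^{iq}-1|\le\omega(q)\le c\,|e^{iq}-1|.$$
Consider the curve $q\mapsto(\sqrt{k(k+1)}\,n^{-(k+2)/2}e^{inq})_{n\ge1}$ in $\ell^2$. Its points at $q$ and $q'$ are a distance $\omega(q-q')$ apart. The points at $0,p,p+q$ therefore form a triangle whose sides $\omega_1\le\omega_2\le\omega_3$ are the three frequencies in Eq. (3).

Projection on the first coordinate does not increase the area $\mathcal A$ of this triangle. The projected triangle is inscribed in a fixed circle, so its area is a constant times the product of its sides. Thus $\mathcal A\ge b\,\omega_1\omega_2\omega_3$. Heron's formula and the triangle inequality give
$$16\mathcal A^2\le(\omega_1+\omega_2-\omega_3)\cdot3\omega_3\cdot2\omega_1\cdot2\omega_2 .$$
So $\omega_1+\omega_2-\omega_3\ge b\,\omega_1\omega_2\omega_3$, and this is the smallest combination in Eq. (3). Dividing by $p$ and letting $p\downarrow0$ gives the second inequality there.

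For signs $\sigma,\sigma',\sigma''$ put
$$\Omega=\sigma'\omega(p)+\sigma''\omega(q-p)-\sigma\omega(q).$$
One of $\omega(p)$ and $\omega(q-p)$ is at least $\omega(q)/2$. Bounding a monotone sum by its integral, we obtain for every $N$ and $t>0$
$$|\Omega|\ge b\,\omega(q)^2\min(|p|,|q-p|),\qquad \frac{\omega(q)^2}{N}\sum_{p\ne0,q}\min(t,|\Omega|^{-1})^2\le Ct. \tag{S1}$$

## II. Removal of large gap fluctuations

Put $r_j=x_{j+1}-x_j-1$ and $\bar r_{n,j}=(r_j+\dots+r_{j+n-1})/n$. Since $\sum_j\bar r_{n,j}=0$, the potential energy is, up to a constant,
$$\sum_nn^{-k}\sum_jW(\bar r_{n,j}),\qquad W(r)=(1+r)^{-k}-1+kr .$$
The *regularized model* replaces $W$ by a smooth function $\tilde W$ on $\mathbb R$. We choose $\tilde W=W$ on $[-\frac12,\frac12]$, with $\tilde W''$ positive everywhere and constant for large $|r|$.

**Gap distribution.** Let $e^{-\Psi}$ be the density of $r_0$. Marginals of log-concave functions are log-concave [15], so $\Psi-W/T$ is convex. The mean of $r_0$ is zero. A log-concave density on the line is at least $1/e$ times its maximum at its mean [16], so $\Psi(0)\le\min\Psi+1$. Strong convexity now gives, for small $T$,
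$$\Psi(\pm\tfrac18)\ge2\Psi(\pm\tfrac1{16})-\Psi(0)+b/T\ge\Psi(0).$$
Hence $e^{-\Psi(\pm1/8)}\le8$, and $\Psi$ increases outwards beyond $\pm\frac18$. Integrating $\Psi''\ge W''/T$ twice yields
$$e^{-\Psi(r)}\le8\exp\{-b[\,|r|+(1+r)^{-k}]/T\},\qquad |r|\ge\tfrac14 . \tag{S2}$$
The same argument applies to the regularized model, without the term $(1+r)^{-k}$.

If $\mathcal G$ fails, then for some $j$ either $|r_j(0)|>\frac14$ or $\int_0^t|\dot r_j|\mathbf 1_{\{|r_j|>1/4\}}ds\ge\frac14$. Stationarity, Eq. (S2) and Markov's inequality bound the probability of this by $CNte^{-b/T}$ in both models. The prefactor is absorbed by reducing $b$.

On $\mathcal G$ the two flows agree, as do their tangent flows, and the two Gibbs measures are proportional. The regularized model has a bounded Hessian, so there $\sum_jR^2\le e^{Ct}$. Since $Tt\to0$, the averages in the theorem, restricted to $\mathcal G$, differ from the full averages of the regularized model by $O(e^{-b/T})$.

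**The complement of $\mathcal G$ for $k\ge2$.** Let $y\le1$ be the smallest gap. The Hessian of Eq. (1) has norm at most $Cy^{-k-2}$. For $\mathcal E=|\delta p|^2+y^{-k-2}|\delta x|^2$, the linearized equations give
$$\dot{\mathcal E}\le C\big(y^{-(k+2)/2}+y^{-1}\max_j|p_j|\big)\mathcal E\le C\big(y^{-k}+\max_jp_j^2\big)\mathcal E .$$
The last step uses $k\ge2$. Jensen's inequality in time, stationarity and Eq. (S2) give
$$\Big\langle e^{C\int_0^t(y^{-k}+\max p_j^2)ds}\Big\rangle\le\big\langle e^{Ct(y^{-k}+\max p_j^2)}\big\rangle\le N^2e^{C't},$$
because $Tt$ is small. Therefore $\langle(\sum_jR^2)^2\rangle\le N^Ce^{Ct}$. By the Cauchy-Schwarz inequality, the complement of $\mathcal G$ contributes $O(e^{-b/T})$.

It remains to treat the regularized model, which we do from now on. The flow is symplectic, so $\partial x_j(t)/\partial x_0(0)=\partial p_0(0)/\partial p_j(t)$. Stationarity and time reversal then give the equality in law
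$$\big(R(j,t)\big)_j\overset{\rm law}{=}\big(\partial p_0(t)/\partial p_j(0)\big)_j . \tag{S3}$$

## III. Polynomial approximation of the flow

### A. Coordinates

Let $\varepsilon=\sqrt T$ and $u_j=x_j-j$. Define $z=(\xi,\eta)$ by $\hat\xi(q)=\omega(q)\hat u(q)/\varepsilon$ and $\eta=p/\varepsilon$. It lies in a Euclidean space $\mathsf H$ of dimension $2N-1$.

We can write $\bar r_{n,j}=\varepsilon\,a_{n,j}\cdot z$. The map $z\mapsto(a_{n,j}\cdot z)_j$ is the Fourier multiplier $(e^{inq}-1)/(n\omega(q))$ acting on $\xi$. It is bounded uniformly in $n$, and bounded below for $n=1$. The Gibbs weight is $e^{-U}$, where
$$U=\tfrac12|\eta|^2+\varepsilon^{-2}\sum_nn^{-k}\sum_j\tilde W(\varepsilon\,a_{n,j}\cdot z).$$
It satisfies $b\le\nabla^2U\le C$, $\nabla^2U(0)=1$ and $\langle z\rangle=0$. Observables evolve under the flow $\Phi_t$ with generator
$$\mathcal Lf=\nabla U\cdot B\nabla f,\qquad B=\begin{pmatrix}0&-\omega\\ \omega&0\end{pmatrix}.$$

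Tensors carry the Hilbert-Schmidt norm $|\cdot|$, and $\|\cdot\|_\nu$ is the $L^\nu$ norm in the Gibbs measure. Boundedness of the multipliers has two consequences. First, for $m\ge3$, $\nabla^mU(z)$ has norm at most $C\varepsilon^{m-2}$ as a map $\mathsf H\to\mathsf H^{\otimes(m-1)}$. Second, for random scalars $X_{n,j}$, a random tensor $Y$ and $l\ge1$, the Cauchy-Schwarz inequality gives
$$\Big|\Big\langle\sum_nn^{-k}\sum_jX_{n,j}\,a_{n,j}^{\otimes l}\otimes(a_{n,j}\cdot Y)\Big\rangle\Big|\le C\sup_{n,j}\|X_{n,j}\|_2\,\|Y\|_2 . \tag{S4}$$

The bound $\nabla^2U\ge b$ implies a logarithmic Sobolev inequality, and hence [17]
$$\|f-\langle f\rangle\|_\nu\le C\sqrt\nu\,\|\nabla f\|_\nu,\qquad\nu\ge2. \tag{S5}$$
This extends to tensor-valued $f$ by applying it to $|f-\langle f\rangle|$ and using the case $\nu=2$ componentwise.

Fix an integer $d\ge3$, to be chosen in Sec. IV in terms of $\delta$ and $A$. Define the *coefficients* of a function $f$ by $f_m=\langle\nabla^mf\rangle$. The relation between $f_0,\dots,f_d$ and the Taylor coefficients of a polynomial of degree at most $d$ is triangular. So there is a unique such polynomial $\Pi f$ with the same $f_0,\dots,f_d$ as $f$. Iterating Eq. (S5) gives
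$$\|\nabla^m\Pi f\|_\nu\le C\sum_{l=m}^d\nu^{(l-m)/2}|f_l|,\qquad \|\nabla(f-\Pi f)\|_\nu\le C\nu^{d/2}\|\nabla^{d+1}f\|_\nu . \tag{S6}$$

### B. The generator acting on coefficients

Let $\mathcal L_0$ act on tensors as the sum of $B$ over all slots. Define
$$\Gamma\ell=W'''(0)\sum_nn^{-k}\sum_j(a_{n,j}\cdot\ell)\,a_{n,j}^{\otimes2},\qquad K_+=\Gamma B,\qquad K_-=\tfrac12\Gamma^{\mathsf T}\mathcal L_0 .$$

**Lemma 1.** *On polynomials of degree at most $d$ and mean zero,*
$$\Pi\mathcal L=\mathcal L_0+\varepsilon(\mathcal K_++\mathcal K_-)+\mathcal R,$$
*where*
$$(\mathcal K_+f)_m=\tbinom m2\,\mathrm{Sym}\,(K_+\otimes1)f_{m-1},\qquad(\mathcal K_-f)_m=m\,\mathrm{Sym}\,(K_-\otimes1)f_{m+1}.$$
*The block of $\mathcal R$ from degree $l$ to degree $m$ has norm at most $C\varepsilon^{\max(2,m-l)}$. Also $\mathcal R_{11}=(\langle\nabla^2U\rangle-1)B$.*

*Proof.* The Leibniz rule gives
$$(\mathcal Lf)_m=\sum_{h=0}^m\tbinom mh\,\mathrm{Sym}\,\big\langle\nabla^{h+1}U\cdot B\nabla^{m-h+1}f\big\rangle ,$$
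with one pair of slots contracted.

The term $h=0$ is $\langle\mathcal L\nabla^mf\rangle$, which vanishes by stationarity. By Eq. (S6), a term with $h\ge3$ is at most $C\varepsilon^{h-1}\sum_{l\ge m-h+1}|f_l|$, so it belongs to $\mathcal R$.

Write $s=a_{n,j}\cdot z$, which has bounded moments by Eq. (S5). For $h=2$ use $\tilde W'''(\varepsilon s)=W'''(0)+O(\varepsilon|s|)$. The constant gives $\varepsilon\mathcal K_+$, and Eq. (S4) bounds the rest.

For $h=1$ use $\tilde W''(\varepsilon s)=W''(0)+\varepsilon W'''(0)s+O(\varepsilon^2s^2)$. The constant, together with the kinetic energy, gives $\mathcal L_0$. The last term is handled by Eq. (S4). For the middle term, integration by parts gives
$$\langle(a\cdot z)Y\rangle=\langle a\cdot\nabla Y\rangle-\langle X_aY\rangle,\qquad X_a=a\cdot(\nabla U-z).$$
The variable $X_a$ has mean zero, and its gradient $(\nabla^2U-1)a$ has $L^2$ norm at most $C\varepsilon|a|$. Hence $\|X_a\|_2\le C\varepsilon|a|$. The first term gives $\varepsilon\mathcal K_-$, and Eq. (S4) bounds the second. Taking $f$ linear gives $\mathcal R_{11}$. ∎

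The same integration by parts shows that the covariance matrix of $z$ is $1+O(\varepsilon)$ in operator norm.

The vectors $e_{q,\sigma}=(2N)^{-1/2}e^{iqj}(i\sigma,1)$, with $q\ne0$ and $\sigma=\pm$, are orthonormal and satisfy $Be_{q,\sigma}=i\sigma\omega(q)e_{q,\sigma}$. The remaining basis vector $e_0$, the total momentum, is annihilated by $B$ and $\Gamma$. With $g_n(q)=2\sin(nq/2)/(n\omega(q))$, substitution gives
$$\Gamma e_{q,\sigma}=N^{-1/2}\sum_{p,\sigma',\sigma''}\gamma\;e_{p,\sigma'}\otimes e_{q-p,\sigma''},$$
$$\gamma=2^{-3/2}k(k+1)(k+2)\,\sigma\sigma'\sigma''\sum_nn^{-k}g_n(q)g_n(p)g_n(q-p). \tag{S7}$$
The vertex $\gamma$ is real and bounded.

For any operator $K$ write $K(s)=e^{-s\mathcal L_0}Ke^{s\mathcal L_0}$. The matrix elements of $K_+(s)$ are $i\sigma\omega(q)N^{-1/2}\gamma e^{-is\Omega}$, and different values of $q$ have orthogonal images. Also $2K_-(s)=-K_+(s)^{\mathsf T}+\frac{d}{ds}\Gamma^{\mathsf T}(s)$. Equation (S1) therefore gives, for every interval $I$,
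$$\Big\|\int_IK_\pm(s)\,ds\Big\|\le C\sqrt{|I|}. \tag{S8}$$
The same bound follows for $\mathcal K_\pm$.

### C. The Dyson series

**Lemma 2.** *Let $t\ge1$. Suppose $\|Y(s)\|\le\alpha$ and $\|\int_IY\|\le\alpha\sqrt{|I|}$ for all intervals $I\subset[0,t]$, and suppose $\alpha\sqrt t\ln(2+t)$ is sufficiently small. Let $Z(I)$ be the propagator of $\dot g=Yg$ over $I$, and let $Z_1,Z_2$ be its first two Dyson terms. Then*
$$\|Z-1\|\le2\alpha|I|^{1/2},\qquad\|Z-1-Z_1\|\le C\alpha^2|I|\ln(2+|I|),$$
$$\|Z-1-Z_1-Z_2\|\le C\alpha^3|I|^{3/2}\ln(2+|I|).$$

*Proof.* For $|I|\le1$, sum the Dyson series. Otherwise split $I$ into halves $I'$ and $I''$, and proceed by induction. For $E=Z-1-Z_1$ we have
$$E(I)=E(I')+E(I'')+(Z(I'')-1)(Z(I')-1).$$
The product has norm at most $2\alpha^2|I|$. Each level of halving thus adds at most $2\alpha^2|I|$, which proves the second bound. The first bound then follows from the smallness assumption.

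For $E-Z_2$ the same recursion holds, with $Z_1(I'')Z_1(I')$ subtracted from the product. This difference is at most $C\alpha^3|I|^{3/2}\ln(2+|I|)$, and the levels now sum geometrically. ∎

For a unit vector $\ell$, let $f(s)$ solve $\dot f=\Pi\mathcal Lf$ with $f(0)=\ell\cdot z$. Put
$$\theta=\sqrt{Tt}\,\ln(2+t).$$
In the range of the theorem, $\theta\to0$ and $\theta^3=o(Tt)$ uniformly.

We apply Lemma 2 to $e^{-s\mathcal L_0}f(s)$ in the norm $\sum_m\lambda^{m-1}|f_m|$, with $1\le\lambda\le b/\theta$. In this norm $\|\mathcal R\|\le C(\lambda\varepsilon)^2$. With Eq. (S8), the hypotheses hold for $\alpha=C\lambda\varepsilon$. The choice $\lambda=b/\theta$ gives
$$|f_m(s)|\le C\theta^{m-1},\qquad s\le t. \tag{S9}$$
The choice $\lambda=1$ gives
$$f_2(t)=\varepsilon\,e^{t\mathcal L_0}\int_0^tK_+(s)\ell\,ds+O(\theta^2), \tag{S10}$$
$$f_1(t)=e^{tB}\Big[1+\int_0^t\mathcal R_{11}(s)\,ds+T\int_0^t\!ds\int_0^s\!ds'\,K_-(s)K_+(s')\Big]\ell+O(\theta^3). \tag{S11}$$
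The terms of $Z_2$ that contain $\mathcal R$ are $O((Tt)^{3/2})$, as one sees by integrating the other factor first and using Eq. (S8). Equations (S8) and (S10) also give $|f_2|^2\le CTt$.

## IV. Control of the true tangent flow

Define the residual $\rho(s)=(1-\Pi)\mathcal Lf(s)$. Since $f$ has degree at most $d$, the tensor $\nabla^{d+1}\mathcal Lf$ contains only the terms $\nabla^{h+1}U\cdot B\nabla^{d+2-h}f$ with $h\ge2$. If $\nu\theta^2\le1$, each has $L^\nu$ norm at most $C\varepsilon^{h-1}\theta^{d+1-h}\le C\theta^d$, by Eqs. (S6) and (S9). Hence
$$\|\nabla f(s)\|_\nu\le C,\qquad\|\nabla\rho(s)\|_\nu\le C(\nu\theta^2)^{d/2}. \tag{S12}$$

Differentiating $f(t-s)\circ\Phi_s$ in $s$ gives $\ell\cdot\Phi_t=f(t)+\int_0^t\rho(t-s)\circ\Phi_s\,ds$. The Jacobian $J_t$ of $\Phi_t$ therefore obeys
$$J_t^{\mathsf T}\ell=\nabla f(t)+\int_0^tJ_s^{\mathsf T}\,(\nabla\rho(t-s))\circ\Phi_s\,ds. \tag{S13}$$
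The residual is small, but it is multiplied by $J_s$, for which we so far know only $\|J_s\|\le e^{Cs}$. We now improve this bound.

Let $M(t,\nu)$ be the supremum over $s\le t$ of the $L^\nu$ norm of $\|J_s\|$. Use Eq. (S13) for an orthonormal basis of vectors $\ell$, and bound operator norms by Hilbert-Schmidt norms. Suppose $1/\nu=1/\nu'+1/\bar\nu$ and $\bar\nu\theta^2\le1$. Hölder's inequality, stationarity and Eq. (S12) give
$$M(t,\nu)\le C_1\sqrt N+\mu\,M(t,\nu'),\qquad\mu=C\sqrt N\,t\,(\bar\nu\theta^2)^{d/2}.$$
Take $L=\lceil T^{-\delta/4}\rceil$ and $\bar\nu=2L\nu$. Applying the inequality $L$ times raises the exponent from $\nu$ to $2\nu$. If $\mu\le\frac12$, we get
$$M(t,\nu)\le2C_1\sqrt N+\mu^LM(t,2\nu).$$
Now $J_s$ is a product of $L$ factors, each distributed as $J_{s/L}$. Hölder's inequality gives $M(t,2\nu)\le M(t/L,2L\nu)^L$. Therefore
$$M(t,\nu)\le2C_1\sqrt N+\big[\mu\,M(t/L,2L\nu)\big]^L. \tag{S14}$$

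Apply Eq. (S14) along the sequence $t_n=t/L^n$, $\nu_n=4(2L)^n$. Stop when $t_n\le1$, which takes at most $4/\delta+1$ steps. Since $\nu_nt_n=4\cdot2^nt$, at every step
$$\bar\nu\theta^2\le C\,LTt\ln^2(2+t)\le T^{\delta/2}.$$
Choose $d\ge4(A+4)/\delta$. Then $\mu\sqrt N\le CT^3$ at every step. At the last level $M\le e^C$. Backward induction in Eq. (S14) now gives $M(t,4)\le C\sqrt N$. Inserting this into Eq. (S13), we obtain
$$\|J_t^{\mathsf T}\ell-\nabla f(t)\|_2\le CT^3. \tag{S15}$$

From now on $\ell$ is the unit vector along $\eta_0$:
$$\ell=(2N)^{-1/2}\sum_{q,\sigma}e_{q,\sigma}+N^{-1/2}e_0 .$$
By Eq. (S3), the $\eta$-components of $J_t^{\mathsf T}\ell$ have the law of $R(\cdot,t)$. Those of $e^{tB}\ell$ equal $R_0(\cdot,t)$.

By Eqs. (S5) and (S9), $\nabla f=f_1+f_2z$ plus a remainder of mean zero and $L^2$ norm $O(\theta^2)$. For bounded numbers $\psi_j$, let $P$ multiply $\eta_j$ by $\psi_j$ and annihilate $\xi$. Equation (S15) and the covariance of $z$ give
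$$\sum_j\psi_jD(j,t)=(f_1,Pf_1)+(f_2,(P\otimes1)f_2)+O(\theta^3\sup|\psi_j|), \tag{S16}$$
where $(\cdot,\cdot)$ is the Hermitian inner product.

## V. Evaluation of the OTOC

Write $\omega=\omega(q)$ and $\beta=\frac12\min(k-1,1)$. Limits are taken as in part (b) of the theorem, and "compact" refers to subsets of $(0,2\pi)$.

### A. The resonant region

Let $|p|\le b|q|$. If $\sigma''=-\sigma$, then $|\Omega|\ge\omega$. If $\sigma''=\sigma$, put $\tau=\sigma'\,\mathrm{sgn}\,p$ and $w=\sigma\omega'(q)$. Then
$$\Omega=p(\tau c-w)+O(\omega^{-C}|p|^{1+\beta}),\qquad\gamma=\tau\gamma_0+O(\omega^{-C}|p|^\beta),\qquad\gamma_0=\frac{k+2}{2\sqrt2\,c}. \tag{S17}$$
These follow from $\omega(p)=c|p|+O(|p|^{1+\beta})$, $\omega''=O(1/\omega)$ and $g_n(p)=\mathrm{sgn}(p)/c+O(|np|^\beta)$. We also use $\sum_nn^{\beta-k}<\infty$ and $k(k+1)\sum_nn^{-k}g_n(q)^2=1$.

### B. The coefficient $f_1$

By translation invariance, the bracket in Eq. (S11) is a $2\times2$ matrix for each $q\ne0$, and it fixes $e_0$.

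The operator $\langle\nabla^2U\rangle-1$ is a multiplier $Th(q)$ on $\xi$. We have $\langle\tilde W''(\bar r_{n,j})\rangle-W''(0)=O(T)$ uniformly in $n$. Hence $h$ is real, bounded and equicontinuous on compact sets. The $\mathcal R_{11}$ term contributes $i\sigma Tt\,\omega h/2$ on the diagonal and $O(T)$ off it.

The off-diagonal element of the double integral has the phase $e^{2i\sigma\omega s}e^{i(s-s')\Omega}$. Integrate over $s$ at fixed $s-s'$. The resulting factor $1/\omega$ cancels the $\omega$ in $K_+$. The remaining frequencies, $\Omega$ and $\Omega+2\sigma\omega$, both obey Eq. (S1). By the Cauchy-Schwarz inequality this element is $O(\min(t,\sqrt t/\omega))$.

The diagonal element of the double integral is
$$-\frac{\sigma\omega}{2N}\sum_{p,\sigma',\sigma''}(\sigma\omega+\Omega)\gamma^2\,\mathcal T(\Omega),\qquad\mathcal T(\Omega)=\frac{it}\Omega+\frac{1-e^{it\Omega}}{\Omega^2}.$$
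Since $\Omega\mathcal T=it-i\int_0^te^{is\Omega}ds$, Eq. (S1) shows that it equals
$$-t\,\mathcal S-i\sigma t\,\frac{\omega}{2N}\sum\gamma^2+O(\sqrt t),\qquad\mathcal S=\frac{\omega^2}{2Nt}\sum\gamma^2\,\mathcal T(\Omega).$$
The sum $N^{-1}\sum\gamma^2$ is bounded and converges uniformly on compact sets to a continuous function.

To estimate $\mathcal S$, use $|\mathcal T|\le2t/|\Omega|$ and $|\mathcal T'|\le4t/\Omega^2$. Take $p_0=b\,\omega^{C_0}$ with $C_0$ large, and split the sum into two regions.

*Outer region, $\min(|p|,|q-p|)\ge p_0$.* By Eq. (S1) it contributes $O(1+|\ln\omega|)$. On compact sets $\mathcal T/t\to i/\Omega$ uniformly, so this contribution tends to a purely imaginary continuous function.

*Inner region.* By symmetry it gives twice the sum over $|p|<p_0$. Terms with $\sigma''=-\sigma$ contribute $O(p_0)$. In the others we insert Eq. (S17), using $|\tau c-w|\ge b\omega^2$. The error is at most
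$$C\omega^{-C}N^{-1}\sum_{0<|p|<p_0}|p|^{\beta-1}\le C\omega^{-C}p_0^\beta=O(1).$$
The linearized sum is real, by the symmetry $p\to-p$, and it is bounded as in Eq. (S1). Its limit follows from the Riemann sum
$$\frac1{Nt}\sum_{0<|p|<p_0}\mathcal T(ap)\to\frac1{2|a|},\qquad a=\tau c-w .$$

Thus $|\mathcal S|\le C(1+|\ln\omega|)$ for all $N$ and $t$. On a compact set $p_0$ may be taken arbitrarily small. So $\mathcal S$ converges uniformly there to a continuous function, whose real part is
$$\Lambda(q)=\frac{\gamma_0^2\,c\,\omega^2}{c^2-\omega'^2}. \tag{S18}$$
Reversing $\sigma$ conjugates $\mathcal S$.

The logarithmic bound is square integrable in $q$, so
$$|f_1-e^{tB}\ell|\le CTt .$$
Together with $|f_2|^2\le CTt$, Eq. (S16) with $\psi_j=\mathrm{sgn}(D-D_0)$ now bounds the first sum in Eq. (5). The second sum is bounded by Eq. (S15) and the decomposition of $\nabla f$. **This proves part (a).**

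By dominated convergence, up to an error $o(Tt)$ in $\ell^2$, the $\eta$-components of $f_1$ are
$$\frac1N\sum_qe^{iqj}\,\mathrm{Re}\big\{e^{i\omega t}[1-Tt(\Lambda+i\Delta_T)]\big\}.$$
The real functions $\Delta_T$ obey the logarithmic bound and are equicontinuous on compact sets. At $q=0$ the correction vanishes.

Take $\psi_j=e^{i\kappa j/t}$, where $\kappa\in2\pi t\mathbb Z/N$ converges to a finite limit. Then $P$ couples $q$ to $q+\kappa/t$, and two kinds of terms arise in $(f_1,Pf_1)$.

Terms with the phase $\pm t[\omega(q)+\omega(q+\kappa/t)]$ contribute $o(Tt)$ to the correction. Indeed, the sums may be replaced by integrals because $t/N\to0$. The integrals vanish by the Riemann-Lebesgue lemma, since $\omega$ is analytic and nonconstant on $(0,2\pi)$.

In the other terms the phase tends to $\mp\kappa\omega'$, and $\Delta_T$ enters only through $\Delta_T(q)-\Delta_T(q+\kappa/t)\to0$. Hence
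$$(f_1,Pf_1)-\sum_j\psi_jD_0=-Tt\int_0^{2\pi}\frac{dq}{2\pi}\,\Lambda\cos(\kappa\omega')+o(Tt). \tag{S19}$$

### C. The coefficient $f_2$

Equations (S7) and (S10) give
$$f_2=\frac{\varepsilon}{\sqrt2\,N}\sum_{q,\sigma}i\sigma\omega\,e^{i\sigma\omega t}\sum_{p,\sigma',\sigma''}\gamma\int_0^te^{is\Omega}ds\;e_{p,\sigma'}\otimes e_{q-p,\sigma''}+O(\theta^2).$$
Fix a compact interval $Q$ and a large number $L_0$. We discard three sets of terms, estimating their squared norms by Eq. (S1) and Sec. V A:

- Terms with $q\notin Q$ have squared norm at most $CTt(|Q^c|+1/N)$.
- Terms with $q\in Q$ and $\min(|p|,|q-p|)>L_0/t$ have squared norm at most $C_QTt/L_0$.
- Remaining terms in which the phonon of larger wavenumber has sign $-\sigma$ have squared norm $o(Tt)$.

In what is left we use Eq. (S17) and rename $q-p$ as $q$. Up to $o(\sqrt{Tt})$, the result is $S+S^{\mathsf T}$, where
$$S=\frac{\varepsilon\gamma_0}{\sqrt{2N}}\sum_{q\in Q,\sigma}i\sigma\omega\,e^{i\sigma\omega t}\;\chi_w\otimes e_{q,\sigma},$$
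$$\chi_w=\frac1{\sqrt N}\sum_{0<|p|\le L_0/t}\ \sum_{\tau=\pm}\tau\int_0^te^{ip[s\tau c+(t-s)w]}ds\;e_{p,\tau\,\mathrm{sgn}\,p}.$$
The cross terms between $S$ and $S^{\mathsf T}$ vanish, because their second slots have disjoint wavenumbers.

The definition of $G_w$ gives
$$\sum_\tau\tau\int_0^te^{ip[s\tau c+(t-s)w]}ds=t\int e^{iptv}G_w(v)\,dv .$$
So the $\eta$-component of $\chi_w$ is a low-pass filtered version of $G_w(-j/t)/\sqrt2$. Take the limit of part (b) and then $L_0\to\infty$. Parseval's identity gives, uniformly for $q\in Q$,
$$\frac{|\chi_w|^2}{t}\to\frac{2c}{c^2-w^2},\qquad\frac{(\chi_w,P\chi_w)}t\to\frac12\int e^{-i\kappa v}G_w(v)^2\,dv .$$

Finally let $Q$ exhaust $(0,2\pi)$. The substitution $q\to2\pi-q$ reverses $\omega'$, so both signs $\sigma$ contribute equally to $(S,(P\otimes1)S)$. Since $\gamma_0^2/2=[(k+2)/4c]^2$ and $F_k$ is even,
$$\frac{(S,(P\otimes1)S)}{Tt}\to\int e^{i\kappa v}F_k(v)\,dv. \tag{S20}$$

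For the transposed part use $Pe_{q,\sigma}=\frac12(e_{q+\kappa/t,+}+e_{q+\kappa/t,-})$. Terms that reverse $\sigma$ oscillate and vanish as in Sec. V B. The others give
$$\frac{(S,(1\otimes P)S)}{Tt}\to\frac{\gamma_0^2}2\int_0^{2\pi}\frac{dq}{2\pi}\,\frac{2c\,\omega^2}{c^2-\omega'^2}\cos(\kappa\omega')=\int_0^{2\pi}\frac{dq}{2\pi}\,\Lambda\cos(\kappa\omega'). \tag{S21}$$

### D. Completion of the proof

Insert Eqs. (S19)-(S21) into Eq. (S16). The terms containing $\Lambda$ cancel: the weight lost from the mean response through dephasing reappears in its variance. We are left with
$$\frac1{Tt}\sum_je^{i\kappa j/t}(D-D_0)-\int e^{i\kappa v}F_k(v)\,dv\to0 .$$
This holds along every convergent sequence of admissible $\kappa$, and hence uniformly for bounded admissible $\kappa$. The case $\kappa=0$ is Eq. (6) for $\psi=1$.

For smooth $\psi$ of compact support, Poisson summation gives, once $N/t$ is large,
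$$\psi(j/t)=\frac tN\sum_{\kappa\in2\pi t\mathbb Z/N}\hat\psi(\kappa)\,e^{i\kappa j/t},\qquad\hat\psi(\kappa)=\int\psi(v)e^{-i\kappa v}dv .$$
Part (a) bounds the normalized sums uniformly in $\kappa$, so dominated convergence yields Eq. (6). The same bound extends Eq. (6) to continuous $\psi$ of compact support by uniform approximation. **This proves part (b).** ∎
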